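\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\S{\mathbb S}
\def\epsilon{\varepsilon}

\begin{document}

\title[Analytic Elliptic Equations near Infinity]
{Solution Spaces of Analytic Elliptic Equations near Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Hung parametrized the solutions of the minimal surface equation and the Monge-Amp\`ere equation near infinity by harmonic functions. We obtain such a parametrization for all analytic elliptic equations $g^{ij}(\nabla u)u_{ij}=0$ and $F(\nabla^2u)=0$, in all dimensions, and show that every solution is the sum of a convergent series, in general with logarithms. For analytic systems $\Delta u=N(\nabla u,\nabla^2u)$, we prove that a parametrization in the form found by Han and Hung exists if and only if $N$ satisfies a null condition. This condition is vacuous in dimensions at least five and holds for the special Lagrangian equation. For systems without it, the series may diverge.
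\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

A solution of a geometric elliptic equation in an exterior domain is often asymptotic to a linear function or a quadratic polynomial. It is then natural to ask how many solutions share a given asymptote and how they can be represented. In this paper, we answer these questions for general analytic equations.

We first recall what is known. The leading terms at infinity were found by Bers \cite{Bers} and Schoen \cite{Schoen} for the minimal surface equation, by Caffarelli and Li \cite{CL} for the Monge-Amp\`ere equation, by Li, Li, and Yuan \cite{LLY} for the special Lagrangian equation, and by Hong and Yuan \cite{HY} for the maximal surface equation. Refer to \cite{BGLZ, FG, LLY} for leading terms for general equations and to \cite{LB} for expansions of higher order. Han and Wang \cite{HW} and Han and Marchenko \cite{HM} described the entire remainder by the Kelvin transform
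$$\mathcal Kv(x)=|x|^{2-n}v(y),\qquad y=x/|x|^2.$$

Han and Hung \cite{HH} recently solved the converse problem for two equations. For the minimal surface equation, and for the Monge-Amp\`ere equation in even dimensions, they proved that each harmonic function $h$ near $0$ determines a unique solution with remainder $\mathcal K(h+|y|^2w)$, where $w$ is analytic. A multiple of $\log|x|$ may be added if $n=2$. For the Monge-Amp\`ere equation in odd dimensions, the remainder is $\mathcal K(h+|y|^2w_1+|y|^nw_2)$. All solutions with the given asymptote arise in this way. They expected similar results for the special Lagrangian, maximal surface, and Lagrangian mean curvature equations. Refer to \cite{HH2, HHW} for related results at isolated singularities.

The proof in \cite{HH} uses an algebraic property of the transformed equation, which is checked by computation in the two cases. We will show that no structure is needed for a parametrization. Consider the scalar equations
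\begin{align}
g^{ij}(\nabla u)u_{ij}&=0,\label{eq-quasi}\\
F(\nabla^2u)&=0,\label{eq-fully}
\end{align}
where $g$ and $F$ are real analytic. Set $\ell=1$ for \eqref{eq-quasi}. Set $\ell=2$ and $g=F'$ for \eqref{eq-fully}. We study solutions for which $\nabla^\ell u$ has a limit at infinity where the equation is elliptic. After subtracting a polynomial and making a linear change of variables, we may assume that this limit is $0$, that $F(0)=0$, and that $g(0)=I$.

Functions near infinity are always regarded as germs. Write
$$\mathcal Du=(|x|\nabla u,\,|x|^2\nabla^2u).$$
We call a smooth function $u$ {\it decaying} if $u=a\log|x|+z$, where $|z|+|\mathcal Dz|=O(|x|^{-\delta})$ for some $\delta>0$ and $a$ is a constant. Throughout the paper, $a=0$ if $n\ge3$. Let $\mathscr S$ be the set of decaying solutions of the equation at hand, and let $\mathscr S_0$ be the space of decaying harmonic functions. Thus $\mathscr S_0$ consists of the functions $a\log|x|+\mathcal Kh$, with $h$ harmonic near $0$ and with $h(0)=0$ if $n=2$.

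Our main result is the following.

\begin{theorem}\label{thrm-main}
Let $n\ge2$ and consider \eqref{eq-quasi} or \eqref{eq-fully}, normalized as above.

$\mathrm{(i)}$ Every smooth solution near infinity with $\nabla^\ell u\to0$ is the sum of an element of $\mathscr S$ and a polynomial of degree less than $\ell$.

$\mathrm{(ii)}$ There is a bijection $H\mapsto u_H$ from $\mathscr S_0$ onto $\mathscr S$ such that $u_0=0$, $u_H-H\to0$ at infinity, and, for any $k>0$,
$$u_H-u_{H'}=H-H'+o(|x|^{-k})\quad\text{whenever }H-H'=O(|x|^{-k}).$$

$\mathrm{(iii)}$ Every $u\in\mathscr S$ is given near infinity by a convergent series
\begin{equation}\label{eq-series}
u(x)=a\log|x|+\sum_{k=1}^\infty\sum_{0\le j\le Ck}c_{kj}\Big(\frac x{|x|}\Big)\frac{\log^j|x|}{|x|^k},
\end{equation}
where the $c_{kj}$ are analytic on $\S^{n-1}$ and $|c_{kj}|\le C^k$, for some $C$ depending on $u$.
\end{theorem}

No symmetry, concavity, or variational structure is assumed. The bijection is constructed explicitly, and $H$ can be read from the expansion of $u$. Refer to Sections \ref{sec-characteristic} and \ref{sec-plane}.

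We next determine when the parametrization has the form found in \cite{HH}. Here we allow systems
\begin{equation}\label{eq-system}
\Delta u=N(\nabla u,\nabla^2u),
\end{equation}
where $u$ takes values in $\R^m$ and $N=N_2+N_3+\cdots$ is analytic near $0$, with $N_j$ homogeneous of degree $j$. Both \eqref{eq-quasi} and \eqref{eq-fully} have this form. A {\it null jet} is a pair
$$(P\otimes\xi,\ Q\otimes\xi\otimes\xi),\qquad P,Q\in\C^m,\quad\xi\in\C^n,\quad\textstyle\sum_i\xi_i^2=0.$$
We say that $N$ satisfies the {\it null condition} if $N_j$ vanishes on all null jets whenever $j(n-2)\le n$. If $n=2$, we also require the derivative of $N$ in its first argument to vanish on all null jets. The condition is vacuous for $n\ge5$. It concerns only $N_2$ for $n=4$, and only $N_2$ and $N_3$ for $n=3$.

\begin{theorem}\label{thrm-null}
Let $n\ge2$. The following are equivalent.

$\mathrm{(a)}$ $N$ satisfies the null condition.

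$\mathrm{(b)}$ For any $a\log|x|+\mathcal Kh\in\mathscr S_0$, there exist analytic functions $w_1,w_2$ near $0$, with $w_2=0$ if $n$ is even, such that
\begin{equation}\label{eq-form}
u=a\log|x|+\mathcal K\big(h+|y|^2w_1+|y|w_2\big)
\end{equation}
solves \eqref{eq-system} near infinity.

If these hold, then $w_1,w_2$ are unique and every decaying solution has the form \eqref{eq-form}. For odd $n$, $w_2$ is divisible by $|y|^{n-3}$ if $N_2$ vanishes on null jets, and $w_2=0$ if $N$ is an odd function.
\end{theorem}

When both theorems apply, we do not claim that the two parametrizations coincide.

\begin{cor}\label{cor-geometric}
The conclusions of Theorem \ref{thrm-null} hold in the following cases.

$\mathrm{(i)}$ The minimal surface system in any codimension and the maximal surface equation, near a horizontal plane. Here $w_2=0$.

$\mathrm{(ii)}$ The equation \eqref{eq-fully} with $F$ a linear combination of minors of any orders, normalized at any quadratic solution where it is elliptic. Here $|y|^{n-3}$ divides $w_2$ if $n$ is odd.
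\end{cor}

The class (ii) contains the Monge-Amp\`ere, Hessian, Hessian quotient, and special Lagrangian equations, and the family of Lagrangian mean curvature equations in \cite{LB}. This confirms the expectation in \cite{HH}, with $|y|^{n-2}$ in place of $|y|^n$. The change is necessary, since terms $|y|^{n-2}y_iy_j$ occur for the special Lagrangian equation \cite{HM}. For the Monge-Amp\`ere equation itself, the exponent in \cite{HH} is more precise than ours.

Finally, Theorem \ref{thrm-main} does not extend to arbitrary systems.

\begin{prop}\label{prop-divergence}
There is a quasilinear system \eqref{eq-system} in the plane, with $N$ a polynomial, having a decaying solution that is not of the form \eqref{eq-series}.
\end{prop}

We briefly describe the proofs. We treat $t=|y|$ as a variable independent of $y$. Under the null condition, the equation becomes a Fuchsian equation in $t$, with $h$ as the data at $t=0$. We solve it in three Banach algebras. The first gives convergent series, the second gives solutions with prescribed values on a sphere, and the third identifies the two. If the null condition fails, the powers of $\log t$ are not controlled by the powers of $t$. For $n\ge3$, we restore this control by replacing $|x|^2$ with a new variable adapted to the complex characteristics of the solution. For $n=2$, we use the hodograph transform.

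Several ideas come from elsewhere. The filtration by powers of $|y|$ is that of \cite{HH}, and the weights in our first algebra are of the kind used for Goursat problems \cite{Wagschal}. Friedrich \cite{Friedrich} parametrized static vacuum metrics near infinity by data on the complex null cone. Our null condition is the elliptic counterpart of those of Christodoulou \cite{Ch}, Klainerman \cite{Kl}, and Alinhac \cite{Al} for wave equations. The new variable is modeled on the use of the eikonal equation for quasilinear waves \cite{Lindblad, Yu}. In the plane, the method is classical. Ludford \cite{Ludford} used it to expand subsonic flows at infinity.

The paper is organized as follows. In Section \ref{sec-algebras}, we introduce the algebras. In Section \ref{sec-exterior}, we prove two lemmas on solutions in exterior domains. In Section \ref{sec-null}, we prove Theorem \ref{thrm-null}. We prove Theorem \ref{thrm-main} in Sections \ref{sec-characteristic} and \ref{sec-complete} for $n\ge3$, and in Section \ref{sec-plane} for $n=2$. In Section \ref{sec-examples}, we prove Corollary \ref{cor-geometric} and Proposition \ref{prop-divergence}.

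\section{Three Banach Algebras}\label{sec-algebras}

In this section, $y\in\R^n$ and $t>0$ are independent variables. On functions of $(y,t)$, the operators $\partial_i$, $\nabla$, and $\Delta$ act in $y$. Set
$$L=\log t,\qquad E=y\cdot\nabla,\qquad T=t\partial_t,\qquad Z=2E+T.$$
Fix $\rho\ge1$. Let $X_\rho$ be the space of series
\begin{equation}\label{eq-X}
f=\sum_{\alpha}\sum_{0\le j\le d}f_{\alpha dj}\,y^\alpha t^dL^j
\end{equation}
with finite norm
$$\|f\|=\sum|f_{\alpha dj}|\binom{|\alpha|+d}{d}^{-1}\rho^{|\alpha|}2^{d+j}.$$
Let $Y_\rho^\pm$ be the space of series $f=\sum f_\alpha(t)y^\alpha$, with $f_\alpha$ continuous on $(0,1]$, with finite norm
$$\|f\|=\sum_\alpha\sup_{0<t\le1}|f_\alpha(t)|(\rho e^{\pm t})^{|\alpha|}.$$
If $\mathcal A$ is one of these spaces, $\mathcal A^1$ is the subspace on which $\|f\|_1=\|f\|+\|Ef\|+\|Tf\|$ is finite.

We use right inverses $\mathcal T_0,\mathcal T_1$ satisfying
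$$T\mathcal T_0f=tf,\qquad(T-1)\mathcal T_1f=tf.$$
In $X_\rho$, we require $\mathcal T_if$ to have no term with $(d,j)=(i,0)$. In $Y^+_\rho$, we set
$$\mathcal T_0f=-\int_t^1f\,ds,\qquad\mathcal T_1f=-t\int_t^1f\,\frac{ds}s.$$
In $Y_\rho^-$, we set $\mathcal T_0f=\int_0^tf\,ds$ and do not use $\mathcal T_1$. For $c\ge1$, we also set
$$(Z+c)^{-1}f=\int_0^1\lambda^{c-1}f(\lambda^2y,\lambda t)\,d\lambda.$$

\begin{lemma}\label{lemma-algebras}
The spaces $\mathcal A$ and $\mathcal A^1$ are Banach algebras. With $C$ independent of $\rho$, we have $\|t\|_1\le C$, $\|y_i\|_1\le C\rho$, and
$$\|\partial_if\|\le C\rho^{-1}\|f\|_1,\qquad\|(Z+c)^{-1}f\|_1\le C\|f\|,\qquad\|\mathcal T_if\|_1\le C\|f\|.$$
Moreover, $X_{2\rho}$ and $Y_{2\rho}^+$ embed continuously in $Y_\rho^-$.
\end{lemma}

\begin{proof}
Write $k=|\alpha|$. We first consider $X_\rho$. The norm is submultiplicative because
$$\binom{k+d}{d}\binom{k'+d'}{d'}\le\binom{k+k'+d+d'}{d+d'}.$$
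For fixed $\alpha$ and $d$, we have $T=d+\partial_L$, and $\partial_L$ has norm at most $d/2$. Hence $\|\cdot\|_1$ is equivalent to the norm with an additional factor $1+k+d$. Also, $(c'+d+\partial_L)^{-1}$ has norm at most $(c'+d/2)^{-1}$ if $c'\ge0$ and $c'+d>0$. This gives the estimate of $(Z+c)^{-1}$.

Lowering $k$ by one multiplies the weight by $(k+d)/(k\rho)$, which gives the estimate of $\partial_i$. Raising $d$ by one multiplies it by $2(d+1)/(k+d+1)$. Since
$$\mathcal T_i(t^dL^j)=t^{d+1}(d+1-i+\partial_L)^{-1}L^j,$$
except that $\mathcal T_1(1)=tL$, the estimate of $\mathcal T_i$ follows.

In $Y_\rho^\pm$, the algebra property and the estimate of $\partial_i$ are clear. Since $e^{t(1-\lambda)}\le\lambda^{-1}$, the operator $(Z+c)^{-1}$ has norm at most $1/(k+c)$ on the coefficient of $y^\alpha$. After conjugation by the weight, the kernels of $\mathcal T_i$ are bounded by $e^{-k|t-s|}$, so these operators also gain a factor $C/(1+k)$. The $T$-derivatives are estimated from the defining equations.

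The Leibniz rule shows that $\mathcal A^1$ is an algebra. The embeddings follow from $\binom{k+d}{d}\le2^{k+d}$ and $|t^dL^j|\le1$.
\end{proof}

We will use two facts from \cite[Lemma 2.5 and Proposition 3.1]{HH}. First, the coefficients of a homogeneous polynomial $P$ of degree $k\ge1$ are bounded by $C^k\|P\|_{L^2(\S^{n-1})}$. Second, each analytic germ at $0$ can be written uniquely as $h+|y|^2w$, with $h$ harmonic and $w$ analytic.

\section{Solutions in Exterior Domains}\label{sec-exterior}

In this section, we consider \eqref{eq-system}. If $n=2$, we assume that $N$ has no term quadratic in $\nabla u$ alone.

For $\lambda\ge1$, set $u_\lambda(x)=\lambda^{-\tau}u(\lambda x)$, where $\tau=0$ if $n\ge3$ and $\tau=1/2$ if $n=2$. If $n=2$, we discard the constant $\lambda^{-\tau}a\log\lambda$. In the system for $u_\lambda$, a monomial with $i$ first derivatives and $j$ second derivatives acquires the factor
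$$\lambda^{2-\tau-(1-\tau)i-(2-\tau)j}\le1.$$
Hence all smallness constants below can be taken independent of $\lambda$. For \eqref{eq-quasi} and \eqref{eq-fully}, we may instead take $\tau=\ell$, which leaves the equation unchanged.

If $u\in\mathscr S$, then $\mathcal Du_\lambda\to0$ uniformly in $\{|x|\ge1/2\}$ as $\lambda\to\infty$. By interior estimates, $u_\lambda\to0$ in $C^\infty$ near $\S^{n-1}$. Let $\pi_k$ be the projection onto the spherical harmonics of degree $k$.

\begin{lemma}\label{lemma-exterior}
$\mathrm{(i)}$ Let $0<\delta\le1/4$. There is an $\epsilon>0$ with the following property. Suppose $u,u'\in C^2(\{|x|\ge1\})$ solve the same rescaled system, agree on $\S^{n-1}$, and satisfy $|\mathcal Du|,|\mathcal Du'|\le\epsilon$. Suppose also that $\mathcal D(u-u')=O(|x|^{-\delta})$, and that $u-u'\to0$ if $n\ge3$. Then $u=u'$.

$\mathrm{(ii)}$ If $u\in\mathscr S$ and $A>1$, then
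$$\sum_kA^k\|\pi_k(u_\lambda,\mathcal Du_\lambda)\|_{L^2(\S^{n-1})}\to0\quad\text{as }\lambda\to\infty.$$
\end{lemma}

\begin{proof}
Write $x=e^s\theta$. Suppose $|x|^2\Delta z=f$, $z=0$ at $s=0$, and $z$ decays as $u-u'$ does in (i). Then $z_k=\pi_kz$ and $f_k=\pi_kf$ satisfy
$$z_k(s)=-\int_0^se^{-(k+n-2)(s-s')}\int_{s'}^\infty e^{-k(s''-s')}f_k(s'')\,ds''ds'.$$
Consider either of the weights $e^{\delta s/2}$ and $e^{\delta s+k\min(s,s_0)/2}$, with $s_0$ fixed. After conjugation by the weight, both kernels are bounded by exponentials of integral at most $C/(1+k)$. The only exception is the outer kernel for $n=2$ and $k=0$. It is not needed, because $\mathcal Dz$ involves only derivatives of $z_0$. With this exception, $(1+k)^2z_k$, $(1+k)\partial_sz_k$, and $\partial_s^2z_k$ are bounded by $Cf_k$ in the weighted $L^2$ and $L^\infty$ norms in $s$.

For (i), take $z=u-u'$, the first weight, and the norm of $L^2(ds\,d\theta)$. Then $\|\mathcal Dz\|\le C\|f\|\le C\epsilon\|\mathcal Dz\|<\infty$, so $z=0$.

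For (ii), fix $\delta\le1/4$ as in the decay assumption on $u$, and take $s_0=2\log A$. Let $\mathscr W_\delta$ be the space of continuous functions with finite norm
$$\sum_k(1+k)^n\sup_{s\ge0}e^{\delta s+k\min(s,s_0)/2}\|\pi_kf(s)\|_{L^2(\S^{n-1})}.$$
The product of spherical harmonics of degrees $i\le j$ has components only in degrees between $j-i$ and $j+i$. Moreover, $\|\pi_if\|_{L^\infty}\le C(1+i)^{(n-2)/2}\|\pi_if\|_{L^2}$. Hence multiplication is bounded from $\mathscr W_0\times\mathscr W_0$ to $\mathscr W_0$, and from $\mathscr W_0\times\mathscr W_\delta$ to $\mathscr W_\delta$. The operator $\mathcal D$ changes degrees by at most two, so $f\mapsto\mathcal Dz$ is bounded on $\mathscr W_\delta$.

Now $|x|^2N$ is a power series in $e^{-s}$ and $\mathcal Du$, at least quadratic in $\mathcal Du$, and divisible by $e^{-s}$ if $n=2$. By the contraction mapping theorem, for small $a$ and boundary values small in a high Sobolev norm, there is a solution $a\log|x|+z$ with $\mathcal Dz$ small in $\mathscr W_\delta$. For the boundary values of $u_\lambda$, this solution is $u_\lambda$ by (i). Evaluating at $s=s_0$ and rescaling by $e^{s_0}$ gives (ii).
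\end{proof}

\begin{lemma}\label{lemma-decay}
Theorem \ref{thrm-main}$\mathrm{(i)}$ holds for $n\ge3$.
\end{lemma}

\begin{proof}
Set $\Psi=\nabla^\ell u$. Differentiating the equation gives $g^{ij}\Psi_{ij}=O(|\nabla\Psi|^2)$. Hence $\pm\Psi_\alpha+C|\Psi|^2$ is a subsolution near infinity for each component $\Psi_\alpha$. Since $g\to I$, the function $|x|^{-3/4}$ is a supersolution there. Thus $\Psi=O(|x|^{-3/4})$.

Interior $W^{2,p}$ and Schauder estimates for the equation $g^{ij}(\nabla^{\ell-1}u)_{ij}=0$ give $\nabla^j\Psi=O(|x|^{-3/4-j})$. Therefore $\Delta u=O(|x|^{\ell-7/2})$, and $u$ is the sum of a harmonic function and a function of order $|x|^{\ell-3/2}$. The harmonic function is $o(|x|^\ell)$. So $u-P=O(|x|^{\ell-3/2})$ for a polynomial $P$ of degree less than $\ell$.

For $\ell=1$, we are done. For $\ell=2$, interior estimates now give $\Delta u=O(|x|^{-3})$, and the same argument yields $u-P=O(|x|^{-1/2})$ for an affine $P$. The derivatives are estimated as before.
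\end{proof}

\section{The Null Condition}\label{sec-null}

In this section, we prove Theorem \ref{thrm-null}. Let $y=x/|x|^2$ and $t=|y|$. On a function of $(y,t)$, the derivative $\partial_{x_i}$ acts as $t^2\partial_i-y_iZ$. Set $Z_0=Z+n-2$. For $u=t^{n-2}V(y,t)$, we obtain
\begin{equation}\label{eq-jets}
\begin{split}
\nabla u&=t^{n-2}\big(P\otimes y+t^2\nabla V\big),\qquad
\nabla^2u=t^{n-2}\big(Q\otimes y\otimes y+t^2R\big),\\
\Delta u&=t^n\big(TZ_0V+t^2\Delta V\big),
\end{split}
\end{equation}
where
$$P=-Z_0V,\quad Q=(Z_0+2)Z_0V,\quad R_{ij}=t^2\partial_{ij}V-(\delta_{ij}+y_i\partial_j+y_j\partial_i)Z_0V.$$
For $n\ge3$, let $\mathcal J=(P,Q,\nabla V,R)$.

For $n=2$, we write $z=x_1+ix_2$, $\zeta=1/z$, and $u=V-a\log t$. We first solve \eqref{eq-system} for $\Delta u$ by the implicit function theorem. The new nonlinearity is the restriction of the old one to trace-free Hessians, multiplied by an invertible analytic matrix. Hence the null condition is unaffected, and we may assume
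$$N=N(u_z,u_{zz},u_{\bar z},u_{\bar z\bar z}).$$
Give weight $1$ to first derivatives and weight $2$ to second derivatives. The null condition then says that each monomial of $N$ has weight at least $2$ in $(u_z,u_{zz})$ and weight at least $2$ in $(u_{\bar z},u_{\bar z\bar z})$. With $A=\zeta\partial_\zeta+T/2$, we have $u_z=-\zeta Au$ and $u_{zz}=\zeta^2(A+1)Au$. Let $\mathcal J$ consist of $Au$, $(A+1)Au$, and their conjugates.

\begin{lemma}\label{lemma-G}
Under the null condition, $N(\nabla u,\nabla^2u)=t^{n+1}G(y,t,\mathcal J)$ on $\{t=|y|\}$. Here $G$ is a power series, at least quadratic in $\mathcal J$, which converges for bounded $(y,t)$ and small $\mathcal J$. If $n$ is even or $N$ is odd, then $tG(y,t,\mathcal J)$ is even in $t$ whenever $V$ is.
\end{lemma}

\begin{proof}
Let $n\ge3$. The term $N_j$ contains the factor $t^{j(n-2)}$, which suffices if $j(n-2)>n$. If $N_j$ vanishes on null jets, then the polynomial $N_j(P\otimes y,Q\otimes y\otimes y)$ is divisible by $|y|^2$. We replace this factor by $t^2$. By \eqref{eq-jets}, $N_j$ then contains the factor $t^{j(n-2)+2}$, and $j(n-2)+2\ge n+1$.

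If $n=2$, each monomial contains the factor $\zeta^2\bar\zeta^2=t^4$. The parity statement is clear in both cases.
\end{proof}

Thus $u$ solves \eqref{eq-system} whenever
\begin{equation}\label{eq-lifted}
TZ_0V+t^2\Delta V=tG(y,t,\mathcal J).
\end{equation}
Let $\mathcal A$ be one of the three algebras, and let $V_0=V_0(y)$ be given. We look for
\begin{equation}\label{eq-fixed}
V=V_0+\mathcal T_0(Z+n-1)^{-1}f,\qquad f=G(y,t,\mathcal J)-t\Delta V.
\end{equation}
Then $TZ_0V=tf$, so \eqref{eq-lifted} holds. Since $\mathcal T_0$ commutes with $\nabla$, Lemma \ref{lemma-algebras} bounds $V-V_0$, $\nabla(V-V_0)$, and $TV$ in $\mathcal A^1$ by $C\|f\|$. It also gives
$$\|t\Delta(V-V_0)\|\le C\rho^{-2}\|f\|.$$
In particular, $\mathcal J\in\mathcal A$. Fix $\rho$ large. If $|a|+\|V_0\|_1+\|\nabla V_0\|_1$ is small, then \eqref{eq-fixed} has a unique small solution $f\in\mathcal A$, by the contraction mapping theorem.

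\begin{proof}[Proof of Theorem \ref{thrm-null}]
{\it Step 1. Existence.} Assume (a). After rescaling as in Section \ref{sec-exterior}, $a$ and $V_0=h$ are small. We solve \eqref{eq-fixed} in $X_\rho$. The iteration preserves the series without $L$, so $V$ is analytic in $(y,t)$ and $V(y,0)=h$. Separating even and odd powers of $t$ and setting $t=|y|$, we get \eqref{eq-form}.

If $n$ is even or $N$ is odd, the iteration preserves evenness in $t$, and $w_2=0$. Suppose $n$ is odd and $N_2$ vanishes on null jets. Then the contribution of $N_j$ to $tG$ is $t^{(j-1)(n-2)}$ times a polynomial in $(y,t^2,\mathcal J)$ if $j$ is null and $j\le3$, and is $t^{j(n-2)-n}$ times such a polynomial otherwise. Every odd exponent here is at least $n-2$. So the iteration preserves the series in which all odd powers of $t$ are at least $n-2$. This gives the divisibility of $w_2$.

{\it Step 2. Uniqueness.} Let $u\ne u'$ be solutions of the form \eqref{eq-form} with the same $a$ and $h$. The derivatives of $N$ in its two arguments, evaluated between $u$ and $u'$, are $O(|x|^{-2})$ and $O(|x|^{-1})$, respectively. Hence the leading homogeneous term of $u-u'$ is harmonic. Its Kelvin transform has the form $|y|^2P_1+|y|P_2$, with $P_1,P_2$ polynomials, and must be a harmonic polynomial. This forces $P_2=0$ and then $P_1=0$, a contradiction.

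{\it Step 3. Every decaying solution has the form \eqref{eq-form}.} Let $u\in\mathscr S$, and let $V_0$ be the harmonic extension to the unit ball of $u|_{\S^{n-1}}$. By Lemma \ref{lemma-exterior}(ii), we may assume after rescaling that $a$ is small and that $V_0$ and $\nabla V_0$ are small in $(Y_{2\rho}^+)^1$.

Solve \eqref{eq-fixed} in $Y^+_{2\rho}$. Then $a\log|x|+|y|^{n-2}V(y,|y|)$ is a small solution in $\{|x|\ge1\}$ with the boundary values of $u$. By Lemma \ref{lemma-exterior}(i), it equals $u$.

Set $V_1=V(\cdot,0)$. Regarded as an element of $Y_\rho^-$, the function $V$ solves \eqref{eq-fixed} with data $V_1$. So does the solution constructed in $X_{2\rho}$ with data $V_1$. By uniqueness in $Y_\rho^-$, they coincide. Hence $V$ is analytic in $(y,t)$, and it is even in $t$ if $n$ is even. Writing $V_1=h+|y|^2w$, we obtain \eqref{eq-form}.

{\it Step 4. Necessity for $n\ge3$.} Assume (b). Suppose $j$ is the least index with $j(n-2)\le n$ for which $N_j$ does not vanish on null jets. We work in the ring of germs $f_1+tf_2$, where $t=|y|$ and $f_1,f_2$ are analytic.

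By \eqref{eq-jets}, $\Delta u$ is divisible by $t^{n+1}$. By the proof of Lemma \ref{lemma-G}, each $N_i$ with $i\ne j$ is divisible by $t^{j(n-2)+1}$. Therefore $N_j(P\otimes y,Q\otimes y\otimes y)$ vanishes on the complex cone $\sum y_i^2=0$, where now
$$P=-(2E+n-2)h,\qquad Q=(2E+n)(2E+n-2)h.$$
For affine $h$, this is a polynomial identity in the coefficients of $h$, so it holds for complex coefficients. At any point $y\ne0$ of the cone, $(P,Q)$ then takes arbitrary values. This is a contradiction.

{\it Step 5. Necessity for $n=2$.} Assume (b), and regard $\zeta$ and $\bar\zeta$ as independent variables. Let $H=a\log|x|+\mathcal Kh$. Then
$$\Delta u,\ u_{\bar z\bar z}=O(\bar\zeta^2),\qquad u_{\bar z}=\tfrac12a\bar\zeta+O(\bar\zeta^2),\qquad(u_z,u_{zz})=(H_z,H_{zz})+O(\bar\zeta).$$
Setting $\bar\zeta=0$ gives $N(H_z,H_{zz},0,0)=0$. Take $h$ to be a polynomial. Each Taylor coefficient in $\zeta$ is then a polynomial in $(a,h)$, so the identity holds for each $N_j$ separately. For fixed $a$, the value of $(H_z,H_{zz})$ at $\zeta=1$ is arbitrary. Hence $N(\cdot,\cdot,0,0)=0$.

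The coefficient of $\bar\zeta$ now gives $\partial_{u_{\bar z}}N(H_z,H_{zz},0,0)\,a=0$. The same argument shows that $\partial_{u_{\bar z}}N(\cdot,\cdot,0,0)=0$. These two identities and their conjugates are the null condition.
\end{proof}

\section{Characteristic Coordinates}\label{sec-characteristic}

In this section and the next, $n\ge3$ and we consider \eqref{eq-quasi} or \eqref{eq-fully}. We seek a solution in the form $u(x)=U(x,|x|^2)$, where $U=U(x,\Theta)$. We write $\Theta$ as an unknown function of $x$ and a new variable $\sigma$, and take $B=\partial_\Theta^\ell U$ as the second unknown. The point is to obtain a system that is polynomial in $\partial_\sigma\Theta$. This quantity is in general unbounded in the complex domain, so we cannot divide by it there.

\subsection{The system}
From now on,
$$y=x/\sigma,\qquad t=\sigma^{-1/2},\qquad q=n-2+2\ell.$$
Let $\bar\partial_i$ be the derivative in $x_i$ at fixed $\sigma$. Then $\bar\partial_i=t^2\partial_i$ and $\partial_\sigma=-\frac12t^2Z$. Set
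$$\Theta=\sigma+t^{-3}\phi(y,t),\qquad B=t^q\beta(y,t),\qquad J=\partial_\sigma\Theta,\qquad\nu=2x-\bar\nabla\Theta.$$
Thus
$$tJ=t-\tfrac12(Z-3)\phi,\qquad\bar\partial_i\Theta=t^{-1}\partial_i\phi,\qquad\nu=t^{-2}\mu,\qquad\mu=2y-t\nabla\phi.$$
Define operators $\mathcal I$ and $\mathcal I_i$ by integrating from $\sigma=\infty$, with $x$ fixed:
$$\partial_\sigma\mathcal If=Jf,\qquad\partial_\sigma\mathcal I_if=J\bar\partial_if-\bar\partial_i\Theta\,\partial_\sigma f.$$
Set $\mathcal M_if=\mathcal I_if+2x_if$. For $c\ge4$ and $c\ge2$, respectively, we have
\begin{equation}\label{eq-I}
\begin{split}
\mathcal I(t^cf)&=-2t^{c-3}(Z+c-3)^{-1}(tJf),\\
\mathcal I_i(t^cf)&=-t^{c-1}(Z+c-1)^{-1}\big(2tJ\,\partial_if+\partial_i\phi\,(Z+c)f\big).
\end{split}
\end{equation}
Let $\mathcal A$ be $X_\rho$ or $Y_\rho^+$. If $\phi\in\mathcal A^1$, then Lemma \ref{lemma-algebras} shows that $\mathcal I_i$ maps $t^c\mathcal A^1$ to $t^{c-1}\mathcal A^1$.

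Let $\Psi=(\mathcal M_iB)$ if $\ell=1$, and let $\Psi$ be the symmetric part of $(\mathcal M_i\mathcal M_jB)$ if $\ell=2$. For small $\beta,\phi\in\mathcal A^1$, we obtain
\begin{equation}\label{eq-Psi}
\Psi=t^{n-2}\big(2^\ell y^{\otimes\ell}\beta+t\Psi_1\big),\qquad g(\Psi)=I+t\gamma,
\end{equation}
where $\Psi_1,\gamma\in\mathcal A^1$ depend analytically on $(\beta,\phi)$. With $g=g(\Psi)$, our system is
\begin{gather}
g(\nu,\nu)+4(\Theta-|x|^2)=4\sigma J,\label{eq-gauge}\\
g^{ij}\big(\bar\partial_i\mathcal M_jB+\nu_i\bar\partial_jB\big)+4\sigma\partial_\sigma B+4(\ell-1)B=0.\label{eq-B}
\end{gather}
Write $\mathcal I_iB=t^{q-1}\omega_i$. Substituting the formulas above, and using $2n-2q+4\ell-4=0$, we find that these equations are equivalent to
\begin{align}
2(T-1)\phi&=-t|\nabla\phi|^2-\gamma(\mu,\mu),\label{eq-phi}\\
2T\beta&=t\big[g^{ij}(\partial_i\omega_j-\partial_i\phi\,\partial_j\beta)+\gamma^{ij}(4y_i\partial_j\beta+2\delta_{ij}\beta)\big].\label{eq-beta}
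\end{align}

Set $\kappa=2$ if $n=3$, and $\kappa=0$ if $n\ge4$. By \eqref{eq-Psi},
\begin{equation}\label{eq-Gamma}
\kappa\gamma(y,y)=\Gamma(y)\beta+t\mathcal W.
\end{equation}
Here $\Gamma$ is a homogeneous polynomial of degree $\ell+2$, and $\mathcal W$ is a quadratic form in $y$ with coefficients in $\mathcal A^1$. For $n\ge4$, we take $\Gamma=\mathcal W=0$ and note that $\gamma\in t\mathcal A^1$. In all cases, $\gamma(\mu,\mu)-2\Gamma\beta\in t\mathcal A$. In terms of $\eta=\phi-\Gamma\beta$, the system therefore takes the form
\begin{equation}\label{eq-Fuchs}
T\beta=t\mathcal P(\beta,\eta),\qquad(T-1)\eta=t\mathcal Q(\beta,\eta).
\end{equation}
The maps $\mathcal P$ and $\mathcal Q$ are analytic from a neighborhood of $0$ in $\mathcal A^1\times\mathcal A^1$ to $\mathcal A$, and vanish at $0$. Their differentials at $0$ do not involve $\eta$. The differential of $\mathcal P$ is $\beta\mapsto-\partial_i(Z+q-1)^{-1}(t\partial_i\beta)$, which has norm at most $C\rho^{-2}$.

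Fix $\rho$ large. The linearizations of the following two problems are then triangular and invertible:
\begin{align}
\beta&=\beta_0+\mathcal T_0\mathcal P,&\eta&=t\eta_0+\mathcal T_1\mathcal Q&&\text{in }X_\rho^1,\label{eq-problem-X}\\
\beta&=b+\mathcal T_0\mathcal P,&\eta&=-t\Gamma b+\mathcal T_1\mathcal Q&&\text{in }(Y_\rho^+)^1.\label{eq-problem-Y}
\end{align}
By the implicit function theorem, they have small solutions depending analytically on small data $\beta_0(y),\eta_0(y)$ and $b(y)$. In \eqref{eq-problem-Y}, we have $\phi=0$ at $t=1$.

By a {\it series solution}, we mean a solution of \eqref{eq-Fuchs} by series of the form \eqref{eq-X}, with coefficients bounded by $C^{|\alpha|+d+1}$. Its data are $\beta_0=\beta|_{t=0}$ and the coefficient $\eta_0$ of $t^1L^0$ in $\eta$. We require $|\eta_0(0)|<1/2$. The data determine the solution, by recursion on the power of $t$. The coefficient of $tL$ in $\eta$ and the function $\mathcal W|_{t=0}$ depend only on $\beta_0$.

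The system is invariant under $L\mapsto L+\mathrm{const}$ and under
$$(\beta,\eta)\mapsto\big(\lambda^{2-n-\ell}\beta(y/\lambda,t/\lambda),\ \lambda\eta(y/\lambda,t/\lambda)\big).$$
Rescaling with $L$ kept fixed makes the data small. Hence any analytic germs $\beta_0,\eta_0$ with $\eta_0(0)=0$ are the data of a series solution.

\subsection{From the system to the equation}
The {\it degree} of a term $y^\alpha t^dL^j$ is $|\alpha|+d$.

\begin{lemma}\label{lemma-real}
Let $(\beta,\eta)$ be a series solution or a small solution of \eqref{eq-problem-Y}. Then $\Theta(x,\sigma)=|x|^2$ defines a function $\sigma(x)$ comparable to $|x|^2$, and $u(x)=(\mathcal I^\ell B)(x,\sigma(x))$ solves the equation near infinity. Moreover,
$$u=O(|x|^{2-n}),\qquad\nabla^\ell u=\Psi(x,\sigma(x)).$$
In the second case, $u$ is a $C^2$ solution in $\{|x|\ge1\}$, and $\sigma=1$ on $\S^{n-1}$.
\end{lemma}

\begin{proof}
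Let $\Omega=\{|y|\le2t,\ 0<t\le t_0\}$, with $t_0$ small in the first case and $t_0=1$ in the second. This set is preserved when $\sigma$ increases at fixed $x$. With $\psi=\phi/t$, we have $\Theta=\sigma(1+\psi)$ and $J=1+\psi-\frac12Z\psi$. We claim that $|\psi|,|J-1|\le2/3$ in $\Omega$.

For a series solution, $\eta$ has no terms with $d=0$. So $\nabla\phi$ and $\mu$ have no terms of degree $0$, and \eqref{eq-phi} shows that
\begin{equation}\label{eq-phi-low}
\phi=\eta_0(0)t+\text{terms of degree at least }2.
\end{equation}
This proves the claim. For a solution of \eqref{eq-problem-Y} of size $\epsilon$, we have $\eta=O(\epsilon t(1+|L|))$. Hence $\nabla\phi=O(\epsilon t(1+|L|))$ and $\mu=O(t)$ in $\Omega$. By \eqref{eq-phi}, $T\psi=O(\epsilon t)$ in $\Omega$. Integrating from $t=1$ gives $\psi(0,t)=O(\epsilon)$. Then $\psi$ and $E\psi$ are $O(\epsilon)$ in $\Omega$, and the claim follows.

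Thus $\sigma(x)$ is well defined, and $(x,\Theta)$ are coordinates in $\Omega$. The vector fields
$$D_i=\partial_{x_i}+2x_i\partial_\Theta=\bar\partial_i+J^{-1}\nu_i\partial_\sigma$$
commute with each other and with $\partial_\Theta$. On the graph $\Theta=|x|^2$, they restrict to the derivatives in $x_i$.

Suppose $f,\sigma\partial_\sigma f=O(t^3)$ and $\bar\nabla f=O(t^4)$ in $\Omega$. Then $\mathcal If$ converges and $\partial_\Theta\mathcal If=f$. Since $\bar\nabla\Theta=O(t^{-1})$ and $\bar\nabla J=O(t)$, an integration by parts gives $\mathcal I_if=\bar\partial_i\mathcal If-f\bar\partial_i\Theta$. Together with the definition of $\mathcal I_i$, this yields
\begin{equation}\label{eq-commute}
\mathcal M_if=D_i\mathcal If=\mathcal ID_if.
\end{equation}
This applies to $f=B$ and, if $\ell=2$, to $f=\mathcal IB$ and $f=\mathcal M_jB$. Hence $U=\mathcal I^\ell B$ satisfies $U=O(t^{n-2})$ and $D^\ell U=\Psi$.

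Let $w=\mathcal IB=\partial_\Theta^{\ell-1}U$. By \eqref{eq-commute},
$$D_iD_jw=D_i\mathcal M_jB=\bar\partial_i\mathcal M_jB+\nu_i\bar\partial_jB+\nu_i\nu_j\partial_\Theta B.$$
Using \eqref{eq-B} and then \eqref{eq-gauge}, we get
\begin{equation}\label{eq-w}
g^{ij}D_iD_jw+4(\Theta-|x|^2)\partial_\Theta B+4(\ell-1)B=0.
\end{equation}
For $\ell=1$, this is \eqref{eq-quasi} on the graph. For $\ell=2$, the left-hand side of \eqref{eq-w} is the $\Theta$-derivative of
$$F(D^2U)+4(\Theta-|x|^2)B.$$
This function tends to $0$ as $\Theta\to\infty$, so it vanishes identically. On the graph, we obtain \eqref{eq-fully}.
\end{proof}

\begin{lemma}\label{lemma-expansion}
If $u$ comes from a series solution, then $u\in\mathscr S$ and $u$ has an expansion \eqref{eq-series}, which can be differentiated term by term.
\end{lemma}

\begin{proof}
Let $r=|x|^{-1}$, $\theta=x/|x|$, and $s=t/r$. Then $y=rs^2\theta$, $L=\log r+\log s$, and the graph is given by $s^2=1+\psi$.

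By \eqref{eq-phi-low}, each term of $\psi-\eta_0(0)$ is $r^k$ times a polynomial in $\log r$ of degree at most $2k$, for some $k\ge1$. Therefore $\psi$ is an analytic function of $s$ and of
$$\theta,\quad r,\quad r\log r,\quad r\log^2r.$$
By the implicit function theorem, $s$ is an analytic function of these four variables. By \eqref{eq-Psi}, so is $\nabla^\ell u$.

We integrate $\ell$ times along rays, term by term. Since $u=O(|x|^{2-n})$, the constants of integration and all terms larger than $|x|^{2-n}$ vanish. The integration of $r^{k-1}\log^jr$ produces factors $j!/((j-i)!\,k^{i+1})$, which are at most $C^j$ when $j\le Ck$. The bounds hold for $\theta$ in a complex neighborhood of the sphere, and the result follows.
\end{proof}

\subsection{The harmonic datum}
Different series solutions may give the same $u$. We now attach to them a harmonic function that depends only on $u$. Set
\begin{equation}\label{eq-hat}
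\hat\sigma=|x|^2-\kappa\big(g^{ij}(\nabla^\ell u)-\delta^{ij}\big)x_ix_j,\qquad\hat y=x/\hat\sigma,\qquad\hat t=\hat\sigma^{-1/2},
\end{equation}
and $\hat L=\log\hat t$. For $n\ge4$, these are the Kelvin variables.

Let $\mathcal R$ be the ring of formal power series in $(y,t)$ whose coefficients are polynomials in $L$. By \eqref{eq-Gamma}, we have $\hat\sigma=\sigma(1+\chi)$, where $\chi=\eta/t-\mathcal W\in\mathcal R$. The part of $\chi$ of degree $0$ is $\eta_0(0)$. Hence the substitution
$$\hat y=\frac y{1+\chi},\qquad\hat t=\frac t{\sqrt{1+\chi}},\qquad\hat L=L-\frac12\log(1+\chi)$$
is an automorphism of $\mathcal R$. We obtain an asymptotic expansion
$$\nabla^\ell u\sim\hat t^{\,n-2}\Phi(\hat y,\hat t,\hat L),\qquad\Phi\in\mathcal R.$$

At $t=0$, we have $\chi=\chi_0(y)+\chi_1(y)L$. Here $\chi_0=\eta_0-\mathcal W|_{t=0}$ and $\chi_1$ are analytic, and $\chi_1(0)=0$. By the implicit function theorem, the equations $\hat t=\hat L=0$ determine $y$ and $L$ as analytic functions of $\hat y$. So \eqref{eq-Psi} gives
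$$\Phi(\hat y,0,0)=2^\ell\hat y^{\otimes\ell}\hat\beta(\hat y),\qquad\hat\beta(\hat y)=(1+\chi)^{q/2}\beta_0(y),$$
and $\hat\beta$ is analytic. If $\chi_0=0$, then $L=0$ and $\hat\beta=\beta_0$.

The operator
$$\Lambda=(-1)^\ell\prod_{i=0}^{\ell-1}\Big(E+\frac n2-1+i\Big)$$
is a bijection of the space of harmonic germs. Hence there is a unique harmonic germ $h$ such that $\hat\beta-\Lambda h$ is divisible by $|y|^2$. We call $h$ the {\it harmonic datum} of the series solution.

\begin{lemma}\label{lemma-datum}
Let $u,u'$ come from series solutions with harmonic data $h,h'$. If $u=u'$, then $h=h'$. Otherwise, there is a homogeneous harmonic polynomial $h_k\ne0$ of some degree $k$ such that
$$u-u'=\mathcal Kh_k+o(|x|^{2-n-k}),\qquad h-h'=h_k+O(|y|^{k+1}).$$
\end{lemma}

\begin{proof}
Suppose $u\ne u'$. As in Step 2 of Section \ref{sec-null}, the group of terms with the least power of $|x|^{-1}$ in the expansion of $u-u'$ is harmonic. It therefore contains no logarithm and equals some $\mathcal Kh_k$. If $u=u'$, we take $k$ arbitrary and $h_k=0$. In both cases, it remains to prove the last assertion.

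By \eqref{eq-jets}, we have $\nabla^\ell\mathcal Kh_k=t^{n-2}P(y,t)$ in the Kelvin variables. Here $P$ is a homogeneous polynomial of degree $k+\ell$, and $P(y,0)=2^\ell y^{\otimes\ell}\Lambda h_k$. By \eqref{eq-hat},
$$\hat\sigma/|x|^2=1+O(|x|^{-1}),\qquad\hat\sigma/\hat\sigma'=1+O(|x|^{-k-\ell-1}).$$
Therefore the series $S=\Phi-\Phi'-P$, truncated at degree $k+\ell$ and evaluated at $(\hat y,\hat t,\hat L)$, is $o(\hat t^{\,k+\ell})$.

Again by \eqref{eq-hat}, the variables $(\hat y,\hat t,\hat L)$ satisfy to infinite order the relation $\mathfrak r=0$, where
$$\mathfrak r=|y|^2-t^2-\kappa\big(g(t^{n-2}\Phi)-I\big)(y,y)\in\mathcal R.$$
The lowest part of $\mathfrak r$ is $|y|^2-t^2$, and $\mathfrak r|_{t=0}=|y|^2$.

Suppose the lowest part $S_i$ of $S$ has degree $i\le k+\ell$. Then $S_i(\theta,1,L)\to0$ as $L\to-\infty$, for each $\theta\in\S^{n-1}$. So $S_i$ vanishes for $t=|y|$ and is divisible by $|y|^2-t^2$. Subtracting a multiple of $\mathfrak r$ raises the lowest degree of $S$ and preserves the asymptotic estimate. By induction, $S\in\mathfrak r\mathcal R$ modulo terms of degree greater than $k+\ell$.

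Now set $t=L=0$. It follows that $|y|^2$ divides each homogeneous part of $\Lambda(h-h'-h_k)$ of degree at most $k$. These parts are harmonic, so they vanish.
\end{proof}

For $H=\mathcal Kh\in\mathscr S_0$, we define $u_H$ to be the function given by the series solution with
\begin{equation}\label{eq-def-uH}
\beta_0=\Lambda h,\qquad\eta_0=\mathcal W|_{t=0}.
\end{equation}
This is legitimate because $\mathcal W|_{t=0}$ depends only on $\beta_0$ and vanishes at $y=0$. For this solution $\chi_0=0$, so its harmonic datum is $h$.

\section{Completeness of the Parametrization}\label{sec-complete}

In this section, we show that the construction in Section \ref{sec-characteristic} gives all solutions.

\begin{prop}\label{prop-complete}
Let $n\ge3$. Every $u\in\mathscr S$ comes from a series solution.
\end{prop}

\begin{proof}
The class of series solutions is invariant under scaling, so we may replace $u$ by $\lambda^{-\ell}u(\lambda x)$. Let $r=|x|$. On $\S^{n-1}$, we use the boundary operator
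$$\mathcal Bu=u_r\quad\text{if }\ell=1,\qquad\mathcal Bu=\Delta u-u_{rr}=\Delta_\theta u+(n-1)u_r\quad\text{if }\ell=2.$$

{\it Step 1. We solve a boundary value problem.} Let $\mathscr B$ be the space of elements of $(Y_\rho^+)^1$ that are independent of $t$. For small $b\in\mathscr B$, let $\tilde u$ come from the solution of \eqref{eq-problem-Y}. Define $\mathcal F(b)\in\mathscr B$ to be the value at $t=1$ of
$$2\beta+y_i\omega_i\quad\text{if }\ell=1,\qquad(\delta_{ij}-y_iy_j)\mathcal I_i\mathcal I_jB+2(n-1)\mathcal IB\quad\text{if }\ell=2.$$
By \eqref{eq-I}, $\mathcal F$ is analytic. For $\ell=2$, we have in $\Omega$
$$\Psi_{ij}=\mathcal I_i\mathcal I_jB+2x_i\mathcal I_jB+2x_j\mathcal I_iB+4x_ix_jB+2\delta_{ij}\mathcal IB.$$
Hence, for both values of $\ell$, $\mathcal F(b)=\mathcal B\tilde u$ on $\S^{n-1}$.

To compute $\mathcal F'(0)$, we set $\phi=0$ in \eqref{eq-I}. The resulting map from $\beta$ to $\mathscr B$ is bounded uniformly in $\rho$, since each $y_i$ is paired with a derivative. Also, $\|\beta-b\|_1\le C\rho^{-2}\|b\|_1$ at the linear level. If $\beta=b=\Lambda f$, then $U=t^{n-2}f$, and the expressions above equal
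$$-(E+n-2)f,\qquad\Delta f-\big[E(E-1)+(n-1)(2E+n-2)\big]f,$$
respectively. The operator $\Delta\Lambda^{-1}$ has norm $O(\rho^{-2})$ when $\ell=2$.

Thus, up to an operator of norm $O(\rho^{-2})$, $\mathcal F'(0)$ multiplies the homogeneous parts of $b$ by numbers bounded away from $0$ and $\infty$. For large $\rho$, the map $\mathcal F$ is therefore invertible near $0$.

By Lemma \ref{lemma-exterior}(ii), we may assume that the harmonic extension of $\mathcal Bu$ is small in $\mathscr B$. We obtain a small $b$ with $\mathcal B\tilde u=\mathcal Bu$.

{\it Step 2. We prove $u=\tilde u$.} The difference $z=u-\tilde u$ tends to $0$ at infinity and solves a linear elliptic equation without zeroth order term. If $z\not\equiv0$, then $z$ or $-z$ attains a positive maximum, necessarily on $\S^{n-1}$. For that function, the Hopf lemma gives $z_r<0$ at the maximum point, and also $\Delta_\theta z\le0$ there. This contradicts $\mathcal Bz=0$.

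{\it Step 3. We compare with a series solution.} Let $(\beta,\eta)$ be the solution of \eqref{eq-problem-Y} found in Step 1. The limit $\beta_0=\beta(\cdot,0)$ exists and is small in $X_\rho^1$. Let $(\beta',\eta')$ be a small series solution with the same $\beta_0$, and write $\delta$ for differences.

Fix a polydisc centered at $0$ on which both solutions converge. Let $\mathcal O_M$ be the class of functions holomorphic in $y$ in this polydisc that are $O(t^M)$ locally uniformly. It is preserved by $\partial_i$ and $(Z+c)^{-1}$. Suppose
\begin{equation}\label{eq-flat}
\delta\beta,\ \delta\eta,\ T\delta\beta,\ T\delta\eta\in\mathcal O_M
\end{equation}
for some $M>0$. Then $\delta\mathcal P,\delta\mathcal Q\in\mathcal O_M$ by \eqref{eq-I}--\eqref{eq-beta}. By \eqref{eq-Fuchs}, the limit $c(y)=\lim_{t\to0}\delta\eta/t$ exists. Moreover, \eqref{eq-flat} holds with $M+1$ in place of $M$ and $\delta\eta-tc$ in place of $\delta\eta$. By \eqref{eq-Fuchs} again, \eqref{eq-flat} does hold for $M=1/2$.

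First take the series solution with data $(\beta_0,0)$. The resulting function
$$c=\delta\eta(\cdot,1)-\int_0^1\delta\mathcal Q\,\frac{dt}t$$
is holomorphic and small in a polydisc of radius $\rho/8$. Now take instead the series solution with data $(\beta_0,c)$, constructed in $X_{\rho/16}$. This changes $\eta'$ by $tc+O(t^2L^2)$, so the new limit of $\delta\eta/t$ is $0$. By induction, \eqref{eq-flat} holds for all $M$ in a smaller polydisc. Since $\rho$ is large, this polydisc still contains $\{|y|\le2\}$.

{\it Step 4. We conclude.} Let $u'$ come from the last series solution. By Step 3, the functions $\sigma(x)$ and $\Psi$ of the two solutions agree to infinite order at infinity. Hence $u-u'$ and, by interior estimates, its derivatives decay faster than any power of $|x|$.

The function $u-u'$ solves a linear equation. Its leading coefficients are $\delta^{ij}+O(|x|^{-2})$, with gradients $O(|x|^{-3})$, and its first order coefficients are $O(|x|^{-3})$. Its Kelvin transform therefore solves an elliptic equation near $0$ with Lipschitz leading coefficients and bounded lower order coefficients. A solution of such an equation that vanishes to infinite order at a point is zero \cite{AKS}. So $u=u'$ near infinity.
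\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-main} for $n\ge3$]
Part (i) is Lemma \ref{lemma-decay}. Part (iii) follows from Proposition \ref{prop-complete} and Lemma \ref{lemma-expansion}.

The map defined by \eqref{eq-def-uH} satisfies $u_0=0$. By Lemma \ref{lemma-datum}, it is injective and has the asymptotic property in (ii). If $u\in\mathscr S$, then $u$ comes from a series solution with some harmonic datum $h$. By Lemma \ref{lemma-datum}, $u=u_{\mathcal Kh}$.
\end{proof}

\section{Equations in the Plane}\label{sec-plane}

In this section, we prove Theorem \ref{thrm-main} for $n=2$. Write $z=x_1+ix_2$ and $W=\partial_z^\ell u$. Analytic functions of $\zeta\in\C$ are regarded as power series in $(\zeta,\bar\zeta)$.

\begin{proof}[Proof of Theorem \ref{thrm-main} for $n=2$]
{\it Step 1. Reduction to a Beltrami equation.} For $\ell=1$, the equation is $W_{\bar z}=\operatorname{Re}(b(W)W_z)$, with $b(0)=0$. For $\ell=2$, it is $u_{z\bar z}=\vartheta(W)$, with $\vartheta$ real and $\vartheta=O(|W|^2)$. This implies $W_{\bar z}=\partial_z\vartheta(W)$. In both cases, we obtain
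$$W_{\bar z}=b_1(W)W_z+b_2(W)\overline{W_z},$$
with $b_1,b_2$ analytic and vanishing at $0$. Conversely, a solution $W$ determines $u$ locally, up to a polynomial of degree less than $\ell$. We integrate the closed form $\operatorname{Re}(2W\,dz)$ if $\ell=1$. If $\ell=2$, we integrate $du_z=W\,dz+\vartheta\,d\bar z$ and then $du=\operatorname{Re}(2u_z\,dz)$.

Solve $b_1=\mu(1+\nu\bar b_2)$ and $b_2+\nu=\mu\nu\bar b_1$ for analytic functions $\mu,\nu$ of $W$ vanishing at $0$. By Gauss's theorem on isothermal coordinates, there is an analytic function $R(W)=W+O(|W|^2)$ with $R_{\overline W}=\nu R_W$. By the chain rule, the system for $W$ is equivalent to
\begin{equation}\label{eq-Beltrami}
R_{\bar z}=\mu(R)R_z,
\end{equation}
where $\mu$ is now regarded as a function of $R$.

{\it Step 2. The hodograph transform.} Let $R\not\equiv0$ solve \eqref{eq-Beltrami} near infinity, with $R\to0$. By the Stoilow factorization \cite{LV}, $R=\zeta^k$ for some $k\ge1$. Here $\zeta$ is a quasiconformal map from a neighborhood of $\infty$ onto a neighborhood of $0$, unique up to a $k$-th root of unity. Its inverse solves the linear equation
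\begin{equation}\label{eq-linear}
z_{\bar\zeta}+\mu(\zeta^k)\,\bar z_{\bar\zeta}=0.
\end{equation}
The Beltrami coefficient of $1/z$ is $O(|\zeta|)$. By the Teichm\"uller-Wittich-Belinskii theorem \cite[Chapter V]{LV}, $\zeta z$ has a limit $c\ne0$ as $\zeta\to0$.

The function $z+\mu\bar z$ solves an equation $f_{\bar\zeta}=Af+B_0\bar f$ with analytic coefficients. Let $G_{\bar\zeta}=A$ and $G(\zeta,0)=0$. Then $f=e^{-G}(z+\mu\bar z)$ turns \eqref{eq-linear} into $f_{\bar\zeta}=B\bar f$, with $B$ analytic.

For analytic $S_0$, the equation $S_{\bar\zeta}=B\bar S+S_0$ has a unique analytic solution with prescribed holomorphic values $S(\zeta,0)$, by Picard iteration \cite{Vekua}. We solve in turn
$$K_{\bar\zeta}=B\overline K,\quad K(\zeta,0)=\bar cB(\zeta,0),\qquad\text{and}\qquad S_{\bar\zeta}=B\bar S+(\bar cB-K)/\bar\zeta.$$
Then
\begin{equation}\label{eq-f}
f=c/\zeta+K\log|\zeta|^2+S
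\end{equation}
solves $f_{\bar\zeta}=B\bar f$. Every solution with $\zeta f\to c$ has this form. Indeed, a solution that is $o(|\zeta|^{-1})$ is a distributional solution across $0$, and hence analytic by elliptic regularity.

Thus the solutions of \eqref{eq-linear} with $\zeta z\to c\neq0$ correspond bijectively to the germs $\varphi(\zeta)=c/\zeta+S(\zeta,0)$ with a simple pole. Each such $z$ is a diffeomorphism in a punctured neighborhood of $0$, and so gives a solution $R=\zeta^k$ of \eqref{eq-Beltrami}. Multiplying $\zeta$ by a $k$-th root of unity $\omega$ replaces $\varphi(\zeta)$ by $\varphi(\omega\zeta)$. Therefore
$$R\mapsto R_0(z)=\big(\varphi^{-1}(z)\big)^k,\qquad 0\mapsto0,$$
is a bijection from the solutions of \eqref{eq-Beltrami} tending to $0$ onto the holomorphic germs at $\infty$ vanishing there. By \eqref{eq-f},
\begin{equation}\label{eq-W}
W=R_0\big(1+O(|z|^{-1}\log|z|)\big).
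\end{equation}

{\it Step 3. The parametrization.} The periods of the closed forms in Step 1 can be computed as limits over large circles. By \eqref{eq-W}, they vanish exactly when they vanish for the Laplace equation and $R_0$, that is, when $R_0=\partial_z^\ell H$ for some $H\in\mathscr S_0$. In that case, we define $u_H$ by integrating $W$ and normalizing so that $u_H-H\to0$. This gives (i) and the bijection in (ii).

By \eqref{eq-f}, $\zeta z/c$ is an analytic function of $\zeta/|\zeta|$, $|\zeta|$, and $|\zeta|\log|\zeta|$, equal to $1$ when the last two variables vanish. By the implicit function theorem, $\zeta z/c$ is also an analytic function of $z/|z|$, $|z|^{-1}$, and $|z|^{-1}\log|z|$. Integrating as in Lemma \ref{lemma-expansion} gives (iii), and shows that $u_H$ is decaying.

It remains to prove the asymptotic property in (ii). By integration from infinity, it suffices to show that
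$$W-W'=(R_0-R_0')(1+o(1))\quad\text{if }R_0\ne R_0'.$$
If the leading terms of $R_0$ and $R_0'$ differ, this follows from \eqref{eq-W}. Otherwise, $k=k'$ and we may take $c=c'$. Let $b\zeta^i$, with $i\ge0$, be the leading term of $\varphi-\varphi'$. Then $f-f'$ is an analytic solution. Its lowest homogeneous part is holomorphic, and so equals $b\zeta^i$. Hence $z(\zeta)-z'(\zeta)=b\zeta^i(1+o(1))$.

Inverting, we find that both $\zeta(z)-\zeta'(z)$ and $\varphi^{-1}(z)-\varphi'^{-1}(z)$ equal $bc^{-1}(c/z)^{i+2}(1+o(1))$. Taking $k$-th powers finishes the proof.
\end{proof}

\section{Examples}\label{sec-examples}

In this section, we prove the two remaining statements from the introduction.

\begin{proof}[Proof of Corollary \ref{cor-geometric}]
(i) The equations are $g^{ij}u_{ij}=0$, where $(g^{ij})$ is the inverse of $g_{ij}=\delta_{ij}\pm\langle u_i,u_j\rangle$. So $N=(\delta^{ij}-g^{ij})u_{ij}$, which is odd. At a null jet, $(g_{ij})=I\pm\langle P,P\rangle\xi\otimes\xi$ fixes $\xi$, and hence $N=0$. The derivative of $N$ in the direction $\dot p$ of the gradient variable is
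$$\pm2\langle P,\dot p\,\xi\rangle(\xi\cdot\xi)\,Q=0.$$

(ii) Minors are affine along lines of rank one, and the normalization preserves this property. Hence $F(Q\,\xi\otimes\xi)=Q\,\xi\cdot\xi=0$. So $N(M)=\operatorname{tr}M-F(M)$ vanishes on null jets, and it does not depend on the gradient.
\end{proof}

By contrast, the equations $\Delta u=u_1u_{11}$ and $\Delta u=u_{11}^2$ violate the null condition for $n\le4$. In these dimensions, Theorem \ref{thrm-main} applies to them, although statement (b) of Theorem \ref{thrm-null} fails.

\begin{proof}[Proof of Proposition \ref{prop-divergence}]
For $v$ real and $u$ complex, consider the system
$$v_{z\bar z}=0,\qquad u_{z\bar z}=v_{\bar z}u_{zz}-v_z^2v_{\bar z\bar z}.$$
The contraction argument in Lemma \ref{lemma-exterior} gives a decaying solution with $v=\log|z|^2$. The function $p=u_z$ then satisfies
$$p_{\bar z}-\bar z^{-1}p_z=z^{-2}\bar z^{-2}.$$
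Suppose $u$ has the form \eqref{eq-series}. Expanding the coefficients in Fourier series, we write $p$ as a sum of terms $z^{-\alpha}\bar z^{-\beta}v^j$. Let $\bar z^{-1}f(z,v)$ be the sum of the terms with $\beta=1$. The coefficient of $z^{-\alpha}v^j$ in $f$ is bounded by $C^{|\alpha|+1}$.

The equation does not mix different values of $\beta$, so
$$(\partial_v-1)f-(\partial_z+z^{-1}\partial_v)f=z^{-2}.$$
Since $\partial_v-1$ is invertible on polynomials in $v$, this equation determines $f$ by recursion on $\alpha$. The solution is
$$f=-\sum_{\alpha\ge2}(\alpha-1)!\,z^{-\alpha},$$
which contradicts the bound on the coefficients.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, {\it The null condition for quasilinear wave equations in two space dimensions I.} Invent. Math., 145(2001), 597-618.

\bibitem{AKS} N. Aronszajn, A. Krzywicki, J. Szarski, {\it A unique continuation theorem for exterior differential forms on Riemannian manifolds.} Ark. Mat., 4(1962), 417-453.

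\bibitem{BGLZ} A. Barbieri, J. G\'alvez, Y. Lian, K. Zhang, {\it Asymptotic behavior at infinity of Weingarten surfaces.} arXiv:2602.14651.

\bibitem{Bers} L. Bers, {\it Isolated singularities of minimal surfaces.} Ann. of Math., 53(1951), 364-386.

\bibitem{CL} L. Caffarelli, Y. Li, {\it An extension to a theorem of J\"orgens, Calabi, and Pogorelov.} Comm. Pure Appl. Math., 56(2003), 549-583.

\bibitem{Ch} D. Christodoulou, {\it Global solutions of nonlinear hyperbolic equations for small initial data.} Comm. Pure Appl. Math., 39(1986), 267-282.

\bibitem{FG} R. Finn, D. Gilbarg, {\it Three-dimensional subsonic flows, and asymptotic estimates for elliptic partial differential equations.} Acta Math., 98(1957), 265-296.

\bibitem{Friedrich} H. Friedrich, {\it Static vacuum solutions from convergent null data expansions at space-like infinity.} Ann. Henri Poincar\'e, 8(2007), 817-884.

\bibitem{HH} Q. Han, J.-Y. Hung, {\it Solution spaces of the minimal surface and Monge-Amp\`ere equations near infinity.} arXiv:2611.21693.

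\bibitem{HH2} Q. Han, J.-Y. Hung, {\it A parametrization of solutions to the Liouville equation in a punctured disc.} arXiv:2609.13702.

\bibitem{HHW} Q. Han, J.-Y. Hung, N. Wu, {\it A parametrization of solutions to the Yamabe equation with isolated singularity.} arXiv:2610.19984.

\bibitem{HM} Q. Han, I. Marchenko, {\it Solutions of the special Lagrangian equation near infinity.} arXiv:2501.04254.

\bibitem{HW} Q. Han, Z. Wang, {\it Solutions of the minimal surface equation and of the Monge-Amp\`ere equation near infinity.} J. Reine Angew. Math., 820(2025), 51-73.

\bibitem{HY} G. Hong, Y. Yuan, {\it Maximal hypersurfaces over exterior domains.} Comm. Pure Appl. Math., 74(2021), 589-614.

\bibitem{Kl} S. Klainerman, {\it The null condition and global existence to nonlinear wave equations.} Lectures in Appl. Math., 23, Amer. Math. Soc., 1986, 293-326.

\bibitem{LV} O. Lehto, K. Virtanen, {\it Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

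\bibitem{LLY} D. Li, Z. Li, Y. Yuan, {\it A Bernstein problem for special Lagrangian equations in exterior domains.} Adv. Math., 361(2020), 106927.

\bibitem{Lindblad} H. Lindblad, {\it Global solutions of quasilinear wave equations.} Amer. J. Math., 130(2008), 115-157.

\bibitem{LB} Z. Liu, J. Bao, {\it Asymptotic expansion at infinity of solutions of special Lagrangian equations.} J. Geom. Anal., 32(2022), 90.

\bibitem{Ludford} G. Ludford, {\it The behavior at infinity of the potential function of a two dimensional subsonic compressible flow.} J. Math. Physics, 30(1951), 117-130.

\bibitem{Schoen} R. Schoen, {\it Uniqueness, symmetry, and embeddedness of minimal surfaces.} J. Diff. Geom., 18(1983), 791-809.

\bibitem{Vekua} I. Vekua, {\it Generalized Analytic Functions}, Pergamon Press, 1962.

\bibitem{Wagschal} C. Wagschal, {\it Le probl\`eme de Goursat non lin\'eaire.} J. Math. Pures Appl., 58(1979), 309-337.

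\bibitem{Yu} D. Yu, {\it Modified wave operators for a scalar quasilinear wave equation satisfying the weak null condition.} arXiv:2002.05355.

\end{thebibliography}
\end{document}
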